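# Competitive Safety Analysis of Load Balancing: The Optimal Ratio, and Guarantees for Any Number of Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

A strategy is $C$-competitive if it guarantees a $1/C$ fraction of an agent's lowest Nash equilibrium payoff, whatever the other agents do. For decentralized load balancing with many agents, Tennenholtz obtained the ratio $9/8$ for two links of comparable speeds, $4/3$ for two arbitrary links, and a speed-dependent ratio for $m$ links. We show that the optimal ratio is $1$, for any number of links and any speeds. We then drop the assumption that there are many agents. With two links the safety level always equals the lowest equilibrium payoff. With three or more links it need not, but the ratio never exceeds $2/\sqrt e<1.214$, and no universal bound below $1.18$ is possible. Against the symmetric equilibrium the worst-case ratio is exactly $\frac32(1-e^{-2})$. When agents choose bundles of links, the limiting ratio is still $1$, and we again find the exact worst case against the symmetric equilibrium. Finally, the best ratio that a single strategy can achieve for all population sizes at once is $\Theta(\log m)$ in the worst case.

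## 1. Introduction

An agent that follows an equilibrium strategy receives the equilibrium payoff only if the other agents behave as predicted. An agent that follows a safety-level strategy needs no prediction. Aumann (1985) observed that the two payoffs can coincide in games that are not zero-sum. Tennenholtz (2002) developed this observation into competitive safety analysis, which studies the ratio between them.

His central result concerns $n$ agents, each sending a message along one of $m$ parallel links. Link $\ell$ has speed $\alpha_\ell$, which is divided equally among its users. As $n\to\infty$, he obtains a $9/8$-competitive strategy for two links whose speeds are within a factor of two, and a $4/3$-competitive strategy for any two links. For $m$ links his ratio is $(\sum\alpha_\ell)(\sum 1/\alpha_\ell)/m^2$, which can be arbitrarily large. We are not aware of a later improvement of these bounds.

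We first show that all three ratios can be replaced by $1$. It suffices to choose each link with probability proportional to its speed, and no other strategy achieves this ratio.

The harder question is whether the limit is needed: does the safety level equal an equilibrium payoff for *every* number of agents? We show that the answer is yes for two links, and no for every larger number of links. Our main result is that the loss is nevertheless small. For all $n$, all $m$ and all speeds, an explicit strategy guarantees a fraction $\sqrt e/2>0.824$ of the lowest equilibrium payoff, and there are instances in which no strategy guarantees the fraction $0.848$. This locates the optimal constant to within three percent, although we do not determine it exactly. For the symmetric equilibrium we do obtain exact constants, both for parallel links and for agents who choose bundles of links. These finite guarantees use knowledge of $n$, and we show that without it a logarithmic loss is unavoidable.

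The closest later work is that of Wijewardena and Neely (2023, 2024), who study worst-case payoffs under the same sharing rule. They give the maximin strategy for two players, and learning algorithms for many players. Piliouras, Gemp, Liu and Marris (2026) show that for identical bins with convex monomial costs, the cost in the fully mixed equilibrium equals the min-max cost against independent opponents. As a description of *equilibrium* behavior, proportional choice is classical (Fretwell & Lucas, 1970). Our extension of it to bundles uses proportional fairness (Kelly, 1997), in the spirit of the game-theoretic optimality of log-optimal portfolios (Bell & Cover, 1988). Theorem 6 follows the pattern of smoothness proofs (Roughgarden, 2015), in which an inequality for a single resource is matched by an instance built from its tight case.

Section 2 fixes notation, and Section 3 settles the case of many agents. Sections 4 and 5 treat a fixed number of agents. Section 6 considers bundles, and Section 7 an unknown number of agents.

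## 2. Basic Definitions and Notations

A *load balancing game* has $n\ge2$ players and $m$ links with speeds $\alpha_1,\dots,\alpha_m>0$. We write $A=\sum_\ell\alpha_\ell$. Each player chooses a link, and if $n_\ell$ players choose $\ell$ then each of them obtains $\alpha_\ell/n_\ell$.

In a *bundle game* each player chooses a set of links from a common family, and obtains the sum of $\alpha_\ell/n_\ell$ over that set. Every link is assumed to belong to some bundle. Load balancing is the case of singleton bundles.

For a mixed strategy $t$, let $t_\ell$ be the probability that it uses $\ell$. Its guaranteed payoff is

$$val_n(t)=\min_y\sum_\ell\frac{t_\ell\alpha_\ell}{1+y_\ell},$$

where $y$ ranges over the load vectors that the $n-1$ opponents can produce. The *safety level* is $safe_n=\max_t val_n(t)$. Following Tennenholtz (2002), $nash_n$ is the lowest payoff of a given player in any Nash equilibrium, and $t$ is *$C$-competitive* if $\lim_{n\to\infty}nash_n/val_n(t)\le C$. By symmetry, the identity of the player does not matter.

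If $Y$ counts the successes in independent trials with probabilities $p_1,p_2,\dots$, then

$$\mathbb E\frac1{1+Y}=I(p_1,p_2,\dots):=\int_0^1\prod_j(1-p_js)\,ds .$$

In a mixed profile, the *value* of link $\ell$ to a player is $\alpha_\ell I(\cdot)$, evaluated at the probabilities with which the other players use $\ell$. The integral gives two facts.

**(F1)** If player $j$ uses a link with at least the probability that player $i$ does, then its value to $j$ is at least its value to $i$.

**(F2)** $I$ does not increase when an entry is raised, or when mass is moved from one entry to another that is at least as large. Hence $I(p)\ge I(p')$ if, for every $k$, the $k$ largest entries of $p$ have sum at most that of the $k$ largest entries of $p'$. Lists are padded with zeros.

A symmetric equilibrium exists (Nash, 1951), and its payoff $sym_n$ is unique. To see this, put $g(p)=\int_0^1(1-ps)^{n-1}ds$. Adding the equilibrium conditions of two symmetric equilibria $q,q'$ gives $\sum_\ell\alpha_\ell(g(q_\ell)-g(q'_\ell))(q_\ell-q'_\ell)\ge0$. Since $g$ is strictly decreasing, $q_\ell=q'_\ell$ for all $\ell$. We have

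$$safe_n\le nash_n\le sym_n\le A/n. \tag{1}$$

We will often use $1-ps\le e^{-ps}$, together with the functions

$$\psi(\lambda)=\int_0^1e^{-\lambda s}ds=\frac{1-e^{-\lambda}}\lambda,\qquad D(\lambda)=\int_0^1se^{-\lambda s}ds .$$

The function $\psi$ is decreasing and convex. For $\lambda\ge0$ we have $D(\lambda)\le\frac12$ and $\psi(\lambda)=e^{-\lambda}+\lambda D(\lambda)$.

## 3. Decentralized Load Balancing with Many Agents

We can compute the competitive ratio of every strategy.

**Theorem 1** *For any number of links, any speeds and any strategy $t$,*

$$\lim_{n\to\infty}\frac{nash_n}{val_n(t)}=\frac{A}{\left(\sum_\ell\sqrt{t_\ell\alpha_\ell}\right)^2}.$$

*The proportional strategy $t_\ell=\alpha_\ell/A$ guarantees $A/(n+m-1)$, and it is the unique $1$-competitive strategy.*

**Proof:** Let $R=(\sum_\ell\sqrt{t_\ell\alpha_\ell})^2$. Since $\sum_\ell(1+y_\ell)=n+m-1$, the Cauchy–Schwarz inequality gives $val_n(t)\ge R/(n+m-1)$. The opponents can place at least $\lfloor(n-1)\sqrt{t_\ell\alpha_\ell/R}\rfloor$ messages on each link $\ell$, so $val_n(t)\le R/(n-1)$. Thus $n\cdot val_n(t)\to R$.

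By Cauchy–Schwarz again, $R\le A$, with equality exactly for the proportional strategy. Applying (1) with this strategy gives $n\cdot nash_n\to A$. □

By (1), no ratio below $1$ is possible. The strategy of Tennenholtz (2002) has $t_\ell$ proportional to $1/\alpha_\ell$, and for it Theorem 1 returns his $m$-link ratio.

## 4. Safety Level for a Fixed Number of Agents

Theorem 1 says little unless $n$ is much larger than $m$. For general $n$ we need the exact safety level. Let $\varphi$ be the function on $[0,\infty)$ that equals $1/(1+k)$ at each integer $k$ and is affine between consecutive integers. It is convex and strictly decreasing. The following lemma extends the two-player solution of Wijewardena and Neely (2023).

**Lemma 1** *There are $v>0$ and $x_1,\dots,x_m\ge0$ such that $\sum_\ell x_\ell=n-1$ and $\alpha_\ell\varphi(x_\ell)\le v$ for all $\ell$, with equality whenever $x_\ell>0$. For any such numbers, $safe_n=v$. A safety-level strategy is obtained by choosing among the links with $x_\ell>0$, with probabilities proportional to $(\lfloor x_\ell\rfloor+1)(\lfloor x_\ell\rfloor+2)/\alpha_\ell$.*

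**Proof:** Put $x_\ell(v)=\varphi^{-1}(\min\{1,v/\alpha_\ell\})$. The sum of these numbers passes continuously from $\infty$ to $0$ as $v$ grows, which proves existence.

The right derivative of $\varphi$ at $x$ is $-1/((\lfloor x\rfloor+1)(\lfloor x\rfloor+2))$. Let $t$ be the stated strategy and $\kappa>0$ its constant of proportionality. By convexity, for all opponent loads $y$,

$$\sum_\ell t_\ell\alpha_\ell\varphi(y_\ell)\ge v-\kappa\sum_{\ell:x_\ell>0}(y_\ell-x_\ell)\ge v .$$

Conversely, $x$ is a convex combination of integer vectors $y$ with sum $n-1$ and $y_\ell\in\{\lfloor x_\ell\rfloor,\lfloor x_\ell\rfloor+1\}$. Averaged over these vectors, link $\ell$ pays $\alpha_\ell\varphi(x_\ell)\le v$. Hence no strategy guarantees more than $v$. □

For two links, the setting of the ratios $9/8$ and $4/3$, we now get an exact equality.

**Theorem 2** *With two links, $safe_n=nash_n$ for every $n$ and all speeds. For every $m\ge3$ there is a game with $m$ links in which $safe_n<nash_n$.*

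**Proof:** Let $m=2$. Since $x_1+x_2$ is a positive integer, we can write $x_\ell=k_\ell+\theta_\ell$ with integers $k_\ell\ge0$, with $\theta_\ell\ge0$, and with $\theta_1+\theta_2=1$. Let $k_\ell$ players choose link $\ell$ with certainty, and let the remaining two players use $(\theta_1,\theta_2)$.

To each of these two, link $\ell$ has value $\alpha_\ell\varphi(x_\ell)$. So they are best responding, and they obtain $v$. By (F1), every other player values her own link at least at $v$ and the other link at most at $v$. The profile is therefore an equilibrium, and $nash_n\le v$.

Now take $n=m\ge3$ and unit speeds, so that $v=(m+1)/(2m)<3/4$. We have $1/(1+y)\ge1-y/2$ for integers $y\ge0$, strictly when $y\ge2$. The uniform strategy thus earns more than $v$ unless the opponents never collide. If a player obtains $v$ in equilibrium, her $m-1$ opponents must have disjoint supports. Some link is then used by them with probability at most $1/2$, and its value to her is at least $3/4$. This is a contradiction. □

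Agents who cannot agree on distinct roles are naturally compared with the symmetric equilibrium.

**Proposition 1** *The supremum of $sym_n/safe_n$ over all load balancing games is $\frac32(1-e^{-2})\approx1.297$.*

**Proof:** Let $q$ be the symmetric equilibrium. Some link has $q_\ell>0$ and $(n-1)q_\ell\ge x_\ell$. Hence $sym_n\le\alpha_\ell\psi(x_\ell)\le v\,\psi(x_\ell)/\varphi(x_\ell)$.

Since $\psi$ is convex and $\varphi$ is affine between integers, it suffices to bound $\psi/\varphi$ at integers. At $0$ it equals $1$. At $k\ge1$ it equals $(1+1/k)(1-e^{-k})$, which is below $1.27$ for $k=1,3$ and below $1.25$ for $k\ge4$. The maximum is therefore at $k=2$.

For $m$ unit links and $n=2m+1$ we have $safe_n=1/3$, while $sym_n=g(1/m)\to\psi(2)$ as $m\to\infty$. □

## 5. A Universal Ratio

To improve on Proposition 1 for $nash_n$, we need equilibria whose loads fluctuate less than those of the symmetric equilibrium. We construct them by confining some players to a single link and others to a pair of links. In the fixed-point argument, a player confined to a pair is directed to the *worse* of her two links. The resulting profile will nevertheless turn out to be an equilibrium.

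**Theorem 3** *In every load balancing game, $nash_n\le\frac2{\sqrt e}\,safe_n$.*

**Proof:** Put $c=e^{-1/2}$ and $C=2c=1.213\ldots$. Scale the speeds so that $v=1$ in Lemma 1.

*Roles.* Call a link *critical* if $0.8<x_\ell<1$. For such a link put $d_\ell=1-x_\ell$, so that $\alpha_\ell=2/(1+d_\ell)\in(5/3,2)$. If the number of critical links is odd, set aside one with the smallest $d_\ell$. We call it the *spare* link and denote its $d_\ell$ by $d_0$. Divide the other critical links into pairs. Assign roles as follows.

- Each non-critical link receives $k_\ell=\min\{\lfloor x_\ell\rfloor,\lfloor\alpha_\ell/C\rfloor\}$ *residents*, who choose it with certainty.
- The spare link receives one resident if $d_0<0.1$, and none otherwise.
- Each pair receives one *commuter*, who uses only the links of that pair.
- The remaining $r$ players are *floaters*. They use a common mixed strategy $q$ over all links.

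There are fewer than $\sum_\ell x_\ell+1=n$ residents and commuters, so $r\ge1$.

Values depend continuously on the strategies. By Kakutani's fixed-point theorem, there is a profile in which $q$ is supported on the links of highest value to a floater, and each commuter's strategy is supported on the links of lowest value to her within her pair. Let $w$ be a floater's payoff in this profile.

*The floaters obtain at most $C$.* Suppose that $w>C$. Put $\lambda_\ell=(r-1)q_\ell$. Fix a floater, and define the *slack* of link $\ell$ as $x_\ell$ minus the expected number of other players on $\ell$. The slacks sum to zero. We bound them for each type of link.

(a) *A non-critical link has nonnegative slack, and its slack exceeds $0.1$ if $q_\ell>0$.*

If $q_\ell=0$, the slack is $x_\ell-k_\ell\ge0$. Let $q_\ell>0$, and omit the subscript. From $C<w\le\alpha/(k+1)$ we get $k=\lfloor x\rfloor$ and $x>0$. Write $a=k+1$ and $\theta=x-k$. Then

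$$\frac1\alpha=\varphi(x)=\frac1a-\frac\theta{a(a+1)},$$

and $C<\alpha/a\le1/(1-\theta/2)$ gives $\theta>0.1$. If the slack $\theta-\lambda$ were at most $0.1$, we would have

$$w\le\alpha\int_0^1(1-s)^ke^{-(\theta-0.1)s}ds .$$

For $k\ge1$, use $e^{-u}\le1-u+u^2/2$ and $\alpha\le a+1$ to get

$$w\le\alpha\left(\varphi(x)+\frac{0.1}{a(a+1)}+\frac1{a(a+1)(a+2)}\right)\le1+\frac{0.1}2+\frac18<C .$$

For $k=0$ we have $\theta\le0.8$ and $w\le\psi(\theta-0.1)/(1-\theta/2)$. The convex function $\psi(\theta-0.1)-C(1-\theta/2)$ is negative at $\theta=0.1$. It is also negative at $\theta=0.8$, since $\psi(0.7)<0.72<0.6C$. So again $w<C$. Both cases contradict $w>C$.

(b) *The spare link has positive slack if it has no resident. Otherwise the floaters do not use it, and its slack is $-d_0>-0.1$.*

Without a resident, $x\le0.9$. If $\lambda\ge x$, then the floaters use the link and $w\le\psi(x)/(1-x/2)$. This is less than $C$ by convexity on $[0,0.9]$, since $\psi(0)<C$ and $\psi(0.9)<0.66<0.55C$. Hence $\lambda<x$. With a resident, the value of the link to a floater is at most $\alpha/2<1$.

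(c) *A pair $\{\ell,\ell'\}$ has total slack greater than $(d+d')/2$.*

Here unprimed symbols refer to $\ell$ and primed symbols to $\ell'$. Let $p,p'$ be the commuter's probabilities and let $\Lambda=\lambda+\lambda'$. The total slack is $1-\Lambda-(d+d')$, so we must show that

$$1-\Lambda>\tfrac32(d+d'). \tag{2}$$

Since $d+d'<0.4$, this holds whenever $\Lambda\le0.4$. In particular it holds when the floaters use neither link.

Suppose that they use $\ell'$ but not $\ell$. Then $p'<1$, since otherwise $w\le\alpha'/2<1$. So the commuter uses $\ell$, which must be a link of lowest value to her. This gives $\alpha\le\alpha'\psi(\lambda')$. Hence $\psi(\lambda')>5/6>\psi(0.4)$, and $\Lambda<0.4$.

Suppose finally that they use both links. Put $B=c/D(1/2)=c/(4-6c)$, so that $1<B<1.7$. We claim that for all $\lambda\ge0$,

$$e^{-\lambda}-c\le B\left(\tfrac12-\lambda\right)D(\lambda). \tag{3}$$

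With $u=\frac12-\lambda$, the left side is $c\int_0^1ue^{us}ds$. The right side is $c\int_0^1\rho(s)ue^{us}ds$, where $\rho(s)=se^{-s/2}/D(1/2)$ has integral $1$. Both $\rho(s)$ and $ue^{us}$ are nondecreasing on $[0,1]$, whatever the sign of $u$. Thus (3) follows from Chebyshev's integral inequality.

Now $C<w\le\alpha(\psi(\lambda)-pD(\lambda))$ and $C/\alpha=c(1+d)$. Using $\psi=e^{-\lambda}+\lambda D$, then (3) and $D\le\frac12$, we obtain

$$p<\lambda+\frac{e^{-\lambda}-c-cd}{D(\lambda)}\le\lambda+B\left(\tfrac12-\lambda\right)-Cd .$$

Add the same inequality for $\ell'$. Since $p+p'=1$, we get $(B-1)(1-\Lambda)>C(d+d')$, which implies (2).

We now sum the slacks, treating each pair as one term. If there is no spare link with a resident, then all terms are nonnegative, and a term containing a link used by the floaters is positive. If the spare link has a resident, then the only negative term is $-d_0$. In that case the floaters use a non-critical link or a paired link. The corresponding term exceeds $d_0$, by (a), or by (c) and the minimality of $d_0$. Either way the slacks have a positive sum, a contradiction. Hence $w\le C$.

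*The profile is an equilibrium.* The floaters are best responding. By (F1), a link that a resident or commuter does not use has value at most $w$ to her. By construction, all links that she does use have equal value to her. It therefore suffices to find one link in her support of value at least $w$.

Choose a link $\ell$ in her support that she uses with probability at least $q_\ell$. Such a link exists because her probabilities sum to $1$. If $q_\ell>0$, its value to her is at least $w$ by (F1). If $q_\ell=0$, its value is $\alpha_\ell/k_\ell\ge C$ when $\ell$ is non-critical, and $\alpha_\ell>5/3>C$ when $\ell$ is critical.

We have found an equilibrium in which some player obtains $w\le C$. □

### 5.1 A Nearly Matching Lower Bound

A lower bound on the ratio has to apply to every equilibrium, however asymmetric. We obtain one from a counting argument.

**Theorem 4** *With $m\ge3$ unit links and $n=m-1$ players, $safe_n=\frac12+\frac1m$ and $nash_n\ge0.59$. Hence the constant in Theorem 3 cannot be replaced by a number below $1.18$.*

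**Proof:** Lemma 1, with $x_\ell=(m-2)/m$, gives the safety level. Suppose that some player obtains less than $0.59$ in an equilibrium. Then for every link, the probabilities $p_1,\dots,p_n$ with which *all* players use it satisfy

$$I(p_1,\dots,p_n)<0.59. \tag{4}$$

*High payoffs force small supports.* Consider a player who has payoff at least $\psi(\lambda)$ and uses at least $k$ links. She uses one of them with probability at most $1/k$. For that link let $G(s)=\prod_j(1-p_js)$, the product being over the other players. Then $\int_0^1G\ge\psi(\lambda)$.

The function $\log G(s)+\lambda s$ is concave on $[0,1)$ and vanishes at $0$. So $G(s)-e^{-\lambda s}$ is nonnegative before some point $s_0\in[0,1]$ and nonpositive after it. Therefore

$$\int_0^1\left(1-\frac sk\right)(G(s)-e^{-\lambda s})\,ds\ge\left(1-\frac{s_0}k\right)\int_0^1(G(s)-e^{-\lambda s})\,ds\ge0 .$$

With (4), this gives $\psi(\lambda)-D(\lambda)/k<0.59$. However, direct evaluation gives:

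| $k$ | $\lambda$ | $\psi(\lambda)$ | $\psi(\lambda)-D(\lambda)/k$ |
|---|---|---|---|
| 2 | 0.568 | 0.76292… | 0.59015… |
| 3 | 0.77 | 0.69738… | 0.59592… |

So a player with payoff at least $0.763$ uses only one link, and a player with payoff at least $0.7$ uses at most two.

*Counting.* Each player distributes one unit of credit among the links according to her probabilities, with one exception. A player who uses exactly two links, with probabilities $p\ge1-p$, moves $\min\{0.026,\,p-\frac12\}$ of credit from the first link to the second. Since $n<m$, some link receives total credit below $1$.

Let $a\ge b$ be the two largest probabilities on this link, belonging to players 1 and 2. Let $h$ be the sum of the remaining probabilities. We have $a>0$ by (4), and $a<1$ by the bound on the credit. Player 1 therefore has payoff below $0.763$. Her payoff is at least $1-(b+h)/2$, so

$$b+h>0.474. \tag{5}$$

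A player whose probability is at least $1/2$ gives credit at least $1/2$. Hence $b<1/2$, and every player other than player 1 gives credit at least equal to her probability. There are two cases.

- If $a\ge1/2$, the bound on the credit gives $b+h<1/2$ and $a+b+h<1.026$. If also $b\le0.4$, then by (F2) player 1 obtains at least $I(0.4,0.1)>0.763$, which is impossible.
- If $a<1/2$, then $a+b+h<1$. If also $b\le0.4$, then by (F2) the left side of (4) is at least $I(0.5,0.4,0.1)>0.591$, which is impossible.

In both cases $b>0.4$ and $a+b+h<1.026$. Thus $a+h<0.626$, and $a<0.552$ by (5). By (F2), player 2 obtains at least $I(0.552,0.074)>0.7$, and by (F1) so does player 1. Each of them therefore uses exactly two links, and the total credit is at least

$$\min\{\tfrac12,\,a+0.026\}+\min\{\tfrac12,\,b+0.026\}+h .$$

If $a\ge0.474$, this is at least $1$ by (5), a contradiction. If $a<0.474$, we get $a+b+h<0.948$. The left side of (4) is then at least $I(0.474,0.474)>0.6$, again a contradiction. □

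## 6. Beyond Parallel Links

We turn to bundle games, which describe, for example, agents who transmit on several channels at once. No structure is assumed on the family of bundles. The limiting ratio remains $1$, even against the best equilibrium payoff.

**Theorem 5** *Fix the links, speeds and bundles, and let $t$ maximize $\sum_\ell\alpha_\ell\log t_\ell$ over mixed strategies. Then $val_n(t)\ge A/(n+m-1)$ for all $n$, so $t$ is $1$-competitive. Moreover, every player in every Nash equilibrium obtains $A/n+O(n^{-2})$.*

**Proof:** All $t_\ell$ are positive. Differentiating in the direction of a bundle $S$ gives $\sum_{\ell\in S}\alpha_\ell/t_\ell\le A$. In particular $\alpha_\ell/t_\ell\le A$ for every link. Thus $\sum_\ell\alpha_\ell(1+y_\ell)/t_\ell\le(m+n-1)A$ for all opponent loads $y$. By Cauchy–Schwarz,

$$\sum_\ell\frac{\alpha_\ell t_\ell}{1+y_\ell}\ge\frac{A^2}{\sum_\ell\alpha_\ell(1+y_\ell)/t_\ell}\ge\frac A{n+m-1}.$$

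This also bounds every equilibrium payoff from below.

In a given equilibrium let $j$ be a player with payoff at most $A/n$, and let $i$ be any other player. Let $\mu_\ell$ be the expected load on $\ell$ due to the remaining $n-2$ players. Player $j$ could choose a bundle containing $\ell$, so Jensen's inequality gives $\alpha_\ell/(2+\mu_\ell)\le A/n$. Hence $\mu_\ell\ge n\alpha_\ell/A-2$.

For large $n$, the values of $\ell$ to $i$ and to $j$ differ by at most $\alpha_\ell D(\mu_\ell)\le\alpha_\ell/\mu_\ell^2=O(n^{-2})$. Since $j$ cannot gain by copying $i$, the payoff of $i$ is at most $A/n+O(n^{-2})$. □

For fixed $n$, the symmetric equilibrium strategy is itself a good safety strategy. Define

$$\gamma=\sup_{y\in\{1,2,\dots\},\ \lambda>0}\ \frac\lambda y\left(1-\frac1{(1+y)\psi(\lambda)}\right).$$

**Theorem 6** *In every bundle game, a symmetric equilibrium strategy $q$ satisfies $val_n(q)\ge(1-\gamma)\,sym_n$. No strategy does better in the worst case: the supremum of $sym_n/safe_n$ over bundle games is exactly $1/(1-\gamma)$. This number lies between $1.398$ and $1.4$.*

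**Proof:** *The constant.* Put $K(\lambda)=1/\psi(\lambda)=\frac\lambda2+\frac\lambda2\coth\frac\lambda2$ and $F(\lambda)=\lambda K(\lambda)$. The function $K$ is convex, with $K(0)=1$ and $K'(0)=\frac12$. Hence $F'(\lambda)\ge1+\lambda$ and $F''(\lambda)\ge1$.

The expression defining $\gamma$ equals $(\lambda-F(\lambda)/(1+y))/y$. It is nonincreasing for $\lambda\ge y$, so the supremum may be restricted to rational $\lambda\in(0,y)$. The choice $y=4$, $\lambda=2.6$ gives $\gamma>0.2848$.

Put $h=(y+1)/2$ and $J(\lambda)=F(\lambda)-\lambda^2=\lambda^2/(e^\lambda-1)$. The bound $\gamma\le2/7$ is equivalent to

$$(\lambda-h)^2+J(\lambda)\ge\frac{(y+1)(7-y)}{28}\quad\text{for all }y,\lambda .$$

This is immediate for $y\ge7$. The left side has second derivative $F''\ge1$, so it is at least $J(h)-J'(h)^2/2$. For $y=1,\dots,6$ this quantity exceeds $0.55,\ 0.64,\ 0.62,\ 0.54,\ 0.45,\ 0.36$ respectively. These numbers exceed the right sides $\frac{12}{28},\frac{15}{28},\frac{16}{28},\frac{15}{28},\frac{12}{28},\frac7{28}$. Thus $1.398<1/(1-\gamma)\le1.4$.

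*The guarantee.* For every integer $y\ge0$ and every $\lambda\ge0$,

$$\frac\lambda{1+y}\ge\psi(\lambda)(\lambda-\gamma y).$$

Take $\lambda=(n-1)q_\ell$ and $y=y_\ell$. Since $0\le g(q_\ell)\le\psi(\lambda)$ and the left side is nonnegative, we may replace $\psi(\lambda)$ by $g(q_\ell)$. Multiplying by $\alpha_\ell/(n-1)$ and summing gives

$$\sum_\ell\frac{\alpha_\ell q_\ell}{1+y_\ell}\ge sym_n-\frac\gamma{n-1}\sum_\ell\alpha_\ell g(q_\ell)y_\ell .$$

By the equilibrium condition, each opponent's bundle contributes at most $sym_n$ to the last sum. Hence $val_n(q)\ge(1-\gamma)\,sym_n$.

*Tightness.* Fix $y$ and a rational $\lambda\in(0,y)$ that nearly attain $\gamma$. Take $N=n-1>y$, put $p=\lambda/N$, and take $M$ such that $pM$ is an integer.

Create a *shared* link $(S,T)$ for every $S\subseteq\{1,\dots,M\}$ of size $pM$ and every $T\subseteq\{1,\dots,N\}$ of size $y$. The shared links have equal speeds, with total $N$. There are two kinds of bundles.

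- For $i\le M$, bundle $P_i$ consists of the shared links with $i\in S$, together with a link of its own of speed $b=(y-\lambda)g(p)/g(1/M)$.
- For $j\le N$, bundle $Q_j$ consists of the shared links with $j\in T$.

If all opponents choose uniformly among the $P_i$, then each $P_i$ pays $bg(1/M)+\lambda g(p)=yg(p)$, and each $Q_j$ also pays $yg(p)$. This strategy is therefore a symmetric equilibrium, and $sym_n=yg(p)$.

If the opponents choose $Q_1,\dots,Q_N$, then every shared link has load $y$. Hence $safe_n\le\max\{b+\frac\lambda{1+y},\frac y{1+y}\}$. Let $M\to\infty$ and then $N\to\infty$, so that $g(1/M)\to1$ and $g(p)\to\psi(\lambda)$. With $\eta=1/((1+y)\psi(\lambda))<1$, the resulting upper bound on $safe_n/sym_n$ tends to

$$\max\left\{1-\frac\lambda y(1-\eta),\ \eta\right\}=1-\frac\lambda y(1-\eta).$$

This can be made arbitrarily close to $1-\gamma$. □

## 7. An Unknown Number of Agents

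We return to parallel links. The strategy of Theorem 1 does not depend on $n$, but it is competitive only in the limit. The strategy behind Theorem 3 is competitive for every $n$, but it depends on $n$. One cannot have both properties with a constant ratio.

**Theorem 7** *For any $m$ speeds there is a strategy $t$ such that $nash_n\le2(1+\ln m)\,val_n(t)$ for all $n$. For every $m\ge32$ there are speeds such that every strategy $t$ satisfies $nash_n\ge\frac16\lfloor\log_{16}(m/2)\rfloor\,val_n(t)$ for some $n$.*

**Proof:** Order the speeds decreasingly and let $A_k=\alpha_1+\dots+\alpha_k$. Put $t_\ell=\alpha_\ell/(ZA_\ell)$, where $Z=\sum_\ell\alpha_\ell/A_\ell\le\sum_\ell1/\ell\le1+\ln m$.

Given $n$, let $k=\min\{n,m\}$. The total payoff never exceeds $A_k$, so $nash_n\le A_k/n$. For $\ell\le k$ we have $t_\ell\ge\alpha_\ell/(ZA_k)$. Cauchy–Schwarz on these links gives $val_n(t)\ge A_k/(Z(n+k-1))\ge nash_n/(2Z)$.

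For the lower bound let $L=\lfloor\log_{16}(m/2)\rfloor$. For $h=1,\dots,L$, let group $h$ have $16^h$ links of speed $4^{-h}$, and add the remaining links to group $L$. Let $\pi_h$ be the probability that $t$ chooses group $h$.

Take $n=16^j$ with $1\le j\le L$. Choosing uniformly among $n$ links of group $j$ guarantees at least $4^{-j}/2$, so $nash_n\ge4^{-j}/2$. The opponents can place $8^{j-h}$ messages on every link of every group $h<j$, since this takes $n\sum_{h<j}2^{h-j}<n$ messages. Hence

$$val_n(t)\le4^{-j}\sum_h\pi_h2^{-|j-h|}.$$

The sums on the right add up to at most $3$ over $j=1,\dots,L$. One of them is therefore at most $3/L$. □

## 8. Discussion

With many agents, safety in decentralized load balancing is asymptotically free, for all speeds and for every family of bundles. With a known finite number of agents, it is exactly free on two links, and it costs less than eighteen percent of the lowest equilibrium payoff on any set of parallel links. The guarantees hold against opponents who coordinate their choices, and the strategies that achieve them are explicit.

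Theorems 3 and 4 give

$$1.18\le\sup\frac{nash_n}{safe_n}\le\frac2{\sqrt e}=1.213\ldots,$$

where the supremum is over all load balancing games. Its exact value remains open. Our construction places at most one commuter on each link, and equilibria with several overlapping commuters are a natural place to look for a smaller upper bound.
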